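\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\me}[1]{\mathrm e^{#1}}
\newcommand{\cb}{\mathcal B}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\ck}{\mathcal K}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

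\begin{document}

\title[Optimal smoothness for multipliers of Hardy operators]{Optimal smoothness in the H\"ormander multiplier theorem for fractional Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many derivatives a spectral multiplier of $(-\Delta)^{\alpha/2}-\kappa|x|^{-\alpha}$ needs in order to be bounded on $L^p(\R^d)$. For all $\alpha$, all couplings up to the critical one, and all admissible $p$, H\"ormander's classical condition $s>d/2$ suffices. In the H\"older scale, the exact threshold is $d\mu$, where $\mu=|1/p-1/2|$. In the $L^2$-Sobolev scale, it is
$\max\{d\mu,\frac12+\frac12(d-1)(1-\alpha)_+\mu\}$
provided $d\leq2$, or $\alpha\leq1/(d-1)$, or $\mu\geq1/(d+2)$. This number is always a lower bound, so the analogue of the Bochner--Riesz conjecture fails when $\alpha<1<d$. For $\alpha\geq1$, the Hardy operator has the same $L^p$-multipliers as the fractional Laplacian.
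\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
Throughout, $d\in\N$, $0<\alpha<\min\{2,d\}$, and $0\neq\kappa\leq\kappa_{\rm c}:=\Phi(\frac{d-\alpha}2)$, where
$$
\Phi(\delta):=\frac{2^\alpha\Gamma(\frac{\delta+\alpha}2)\Gamma(\frac{d-\delta}2)}{\Gamma(\frac\delta2)\Gamma(\frac{d-\alpha-\delta}2)},\qquad -\alpha<\delta\leq\frac{d-\alpha}2 .
$$
The function $\Phi$ is increasing and vanishes at $0$. We put $\delta:=\Phi^{-1}(\kappa)$. The Hardy operator
$$
H=H_0-V,\qquad H_0=(-\Delta)^{\alpha/2},\qquad V(x)=\kappa|x|^{-\alpha},
$$
is the nonnegative Friedrichs extension from $C_c^\infty(\R^d\setminus\{0\})$. Its form domain contains $H^{\alpha/2}(\R^d)$. We write $\mu=\mu(p):=|1/p-1/2|$ and call $p$ \emph{admissible} if
$$
\mu(p)<\mu_+:=\frac12-\frac{\delta_+}d .
$$
This is the range $p_-<p<p_+$ of \cite{Merz2026}. For $\kappa>0$, not even $\me{-H}$ is $L^p$-bounded outside of it.

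Fix $\psi\in C_c^\infty((0,\infty))$ with $\sum_{k\in\Z}\psi(2^{-k\alpha}\lambda)=1$ for $\lambda>0$. For a bounded Borel function $F$, let
$$
\mathfrak N_s(F):=\sup|F|+\sup_{t>0}\|\psi F(t\,\cdot)\|_{H^s(\R)},\qquad
\mathfrak M_s(F):=\sup_{t>0}\|\psi F(t\,\cdot)\|_{C^s(\R)} .
$$
The object of this paper is the \emph{H\"ormander exponent}
$$
s_H(p):=\inf\{s>0:\ \|F(H)\|_{p\to p}\lesssim\mathfrak N_s(F)\ \text{for all}\ F\}.
$$
Merz \cite[Theorem~1.1]{Merz2026} proved that, for every admissible $p$,
\begin{align}\label{eq:merz}
s_H(p)\leq S_*:=\left\lceil1+\frac{2(d+\alpha)}{\min\{1,\alpha\}}\right\rceil+5,
\end{align}
and suggested that $S_*$ can be lowered.

\subsection{Main results}
Define
$$
S(\gamma,\mu):=\max\left\{d\mu,\frac{1+\gamma\mu}2\right\},\qquad
\gamma:=(d-1)(1-\alpha)_+,\qquad \gamma^*:=\max\{\gamma,d-2\}.
$$

\begin{theorem}\label{thm:main}
Let $p\neq2$ be admissible and $\mu=\mu(p)$.
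\begin{enumerate}
\item[(a)] We have $S(\gamma,\mu)\leq s_H(p)\leq S(\gamma^*,\mu)\leq d/2$. In particular,
\begin{align}\label{eq:exact}
s_H(p)=\max\left\{d\mu,\ \frac12+\frac{(d-1)(1-\alpha)_+}2\,\mu\right\}
\end{align}
if $d\leq2$, or $\alpha\leq1/(d-1)$, or $\mu\geq1/(d+2)$.
\item[(b)] The estimate $\|F(H)\|_{p\to p}\lesssim\mathfrak M_s(F)$ holds if $s>d\mu$ and fails if $s<d\mu$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:similar}
Let $\alpha\geq1$. There is a unitary operator $W$ with $H=WH_0W^*$ such that $W$ and $W^*$ are $L^p$-bounded for all admissible $p$. Consequently, $\|F(H)\|_{p\to p}\sim\|F(H_0)\|_{p\to p}$ for these $p$ and all bounded Borel functions $F$.
\end{theorem}

Thus $S_*$ in \eqref{eq:merz} can always be replaced by $d/2$. The smallest number that works for all admissible $p$ at once is $S(\gamma,\mu_+)$ if $d\leq2$, or $\alpha\leq1/(d-1)$, or $\delta\leq d^2/(2d+4)$. For $\kappa<0$ it equals $d/2$.

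The exponent of $H_0$ is conjectured to be $S(0,\mu)=\max\{d\mu,1/2\}$, which is a strong form of the Bochner--Riesz conjecture. By Theorem~\ref{thm:main}, the same formula is \emph{false} for $H$ when $\alpha<1<d$, however small $|\kappa|$ is. For instance, in the plane the critical order of the Bochner--Riesz means of $H$ is $\max\{2\mu-\frac12,\frac12(1-\alpha)_+\mu\}$; see Remark~\ref{rem:BR}.

We do not treat the endpoint $s=s_H(p)$, and we do not prove \eqref{eq:exact} when $d\geq3$, $\alpha>1/(d-1)$, and $\mu<1/(d+2)$ hold simultaneously. For $\alpha\geq1$, Theorem~\ref{thm:similar} shows that this remaining case is equivalent to the Euclidean conjecture for the same $p$. That conjecture follows from the local smoothing conjecture, whose proof for $d=3$ has been announced in \cite{OpenAI}. Granting that result, \eqref{eq:exact} also holds for $d=3$ and $\alpha\geq1$. Nothing below depends on \cite{OpenAI}.

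\subsection{Earlier results}
Before \cite{Merz2026}, a multiplier theorem for $\kappa<0$ was obtained in \cite{Merz2021}. General theorems under polynomial off-diagonal decay can be found in \cite{COSY2020}, and sharp theorems for inverse-square potentials in \cite{COSY2016}. For $H_0$, the exponent $S(0,\mu)$ is classical when $d\leq2$ \cite{CGT}, and bilinear methods give it for $\mu\geq1/(d+2)$ \cite{LRS}.

The work closest to Theorem~\ref{thm:similar} is by Xiong, Yao, and Zhang \cite{XYZ}, who proved it for $d=3$, $\alpha=1$, and $\kappa<\kappa_{\rm c}$. For $\alpha=2$, see \cite{MSZ}. Our $W$ is the Mellin multiplier of \cite{XYZ}, extended to all $d\geq2$, all $\alpha$, and the critical coupling.

For $\alpha\leq1$ the Hardy potential is long-range and the ordinary wave operators do not exist \cite{IshidaMerz}. For one-dimensional Schr\"odinger operators with long-range potentials, modified wave operators can be unbounded on $L^p$ \cite{HT}. We know of no earlier result in which such a potential is shown to change the H\"ormander exponent.

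\subsection{Ingredients in the proof}
The slow decay of the heat kernel of $H$ is caused by the singularity of $|\xi|^\alpha$ at $\xi=0$. If $\beta$ is a smooth cutoff to a frequency annulus, then $\beta(D)\me{-itH}\beta(D)$ has finite speed of propagation up to rapidly decreasing tails. A Neumann series, which uses \eqref{eq:merz} only qualitatively, shows that these cutoffs may be inserted at no cost.

The number $\gamma$ has a geometric meaning. A trajectory with impact parameter $b$ is deflected by an angle of order $b^{-\alpha}$. A wave packet of length $R$ and width $R^{1/2}$ that crosses the origin therefore leaves with aperture $R^{-\alpha/2}$. For $\alpha<1$ this exceeds its initial aperture $R^{-1/2}$, and the volume of the packet grows by the factor $R^{\gamma/2}$. This suggests the lower bound. For the upper bound we treat small angular momenta by Bernstein's inequality. The other trajectories are straight enough for Lee's bilinear estimate \cite{Lee}, which we combine with a broad--narrow decomposition as in \cite{BG}. Related uses of Lee's estimate appear in \cite{BS}.

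\subsection*{Organization and notation}
Section~\ref{s:reduction} reduces the upper bounds to an estimate at a single frequency scale. Sections~\ref{s:propagation} and~\ref{s:quasimodes} prepare its proof, which is given in Section~\ref{s:single}. Theorem~\ref{thm:similar} is proved in Section~\ref{s:mellin} and the lower bounds in Section~\ref{s:lower}.

We write $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Norms without subscript, and $O(\cdot)$ for operators, refer to $L^2$. The integer $N$ is arbitrarily large. The angular momenta of a function are the degrees $\ell$ in its expansion into spherical harmonics. Let $Z_\ell(e\cdot y)$ be the kernel of the projection onto degree $\ell$ in $L^2(\Sph)$. If $\eta\in C_c^\infty([0,\infty))$ is constant near $0$ and $b\geq1$, then \cite[Section~2.6]{DaiXu}
\begin{align}\label{eq:zonal}
\Big|\nabla_y^j\sum_\ell\eta(\ell/b)Z_\ell(e\cdot y)\Big|\lesssim b^{d-1+j}(1+b|e-y|)^{-N}.
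\end{align}

\section{Reduction to a single frequency scale}\label{s:reduction}

For $m\in L^2(\R)$, let $m=\sum_{T=1,2,4,\dots}m_T$ be a smooth Littlewood--Paley decomposition with $\supp\widehat{m_T}\subset[-T,T]$. Thus $\|m_T\|_2\lesssim T^{-s}\|m\|_{H^s}$ and $\|m_T\|_\infty\lesssim T^{-s}\|m\|_{C^s}$. The two key estimates are the following.

\begin{proposition}\label{prop:kernel}
For $\beta,\beta'\in C_c^\infty(\R^d\setminus\{0\})$ and $t\in\R$,
$$
\left|\big(\beta(D)\me{-itH}\beta'(D)\big)(x,y)\right|\lesssim_N(1+|x-y|/\langle t\rangle)^{-N}.
$$
\end{proposition}

\begin{proposition}\label{prop:single}
Let $\beta\in C_c^\infty(\R^d\setminus\{0\})$ be radial, $I\subset(0,\infty)$ a compact interval, $s\geq0$, $\epsilon>0$, and $2\leq q\leq\infty$. If $\supp m\subset I$, then
$$
\|\beta(D)m_T(H)\beta(D)\|_{q\to q}\lesssim T^{S(\gamma^*,\mu(q))-s+\epsilon}\|m\|_{H^s}.
$$
\end{proposition}

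They are proved in Sections~\ref{s:propagation} and~\ref{s:single}. To sum over frequency scales we use a variant of an argument of Seeger \cite{Seeger}.

\begin{lemma}\label{lem:scales}
Let $2<p<\infty$ and $0<a\leq a'$. Suppose that $\|K_k\|_{2\to2}+\|K_k\|_{p\to p}\leq a$ and
$$
|K_k(x,y)|+2^{-k}|\nabla_xK_k(x,y)|\leq a'\,2^{kd}(1+2^k|x-y|)^{-d-1},\qquad k\in\Z.
$$
Then $(f_k)\mapsto(K_kf_k)$ has norm $\lesssim a\log(2+a'/a)$ on $L^p(\ell^2)$.
\end{lemma}

\begin{proof}
Take a finite sequence $f=(f_k)$ in $L^2\cap L^p$, an integer $n\geq1$, and a cube $Q\ni x$ of side $2^{-j}$. Let $M$ be the Hardy--Littlewood maximal operator. We bound the mean oscillation of $(K_kf_k)$ over $Q$.

By the gradient bound, the indices $k<j-n$ contribute $\lesssim2^{-n}a'M|f|(x)$. For $k>j+n$, the functions $\one_{(3Q)^c}f_k$ contribute the same amount, and the functions $\one_{3Q}f_k$ contribute $\lesssim a(M|f|^2)^{1/2}(x)$. The other indices contribute $\lesssim nM(\sup_k|K_kf_k|)(x)$, and
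$$
\big\|\sup_k|K_kf_k|\big\|_p\leq a\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}\leq a\|f\|_{L^p(\ell^2)}.
$$
Choose $2^n\sim2+a'/a$ and apply the Fefferman--Stein sharp function inequality.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By duality, let $p>2$. Choose a real $\phi\in C_c^\infty((0,\infty))$ with $\phi\psi=\psi$, and put $\phi_k=\phi(2^{-k\alpha}\cdot)$ and $F_k=\psi(2^{-k\alpha}\cdot)F$. Let $\beta(\xi)=\beta_0(\xi/M)-\beta_0(M\xi)$, where $M$ is large and $\beta_0\in C_c^\infty(\R^d)$ is real, radial, and equal to one near $0$. On $L^r(\ell^2)$ consider
$$
\mathbf F=\bigoplus_kF_k(H),\qquad\mathbf P=\bigoplus_k\phi_k(H),\qquad\mathbf B=\bigoplus_k\beta(2^{-k}D),\qquad\mathbf E=(1-\mathbf B)\mathbf P .
$$
Let $r$ be admissible. By \eqref{eq:merz}, the sums $\sum_k\pm\phi_k(H)$ are uniformly bounded on $L^r$, hence also on $L^r(\ell^2)$. By Khintchine's inequality, $f\mapsto(\phi_k(H)f)_k$ maps $L^r$ to $L^r(\ell^2)$, and $\mathbf P$ is bounded on $L^r(\ell^2)$. Since $F(H)=\sum_k\phi_k(H)F_k(H)\phi_k(H)$, it suffices to bound $\mathbf F$ on $L^p(\ell^2)$.

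By the vector-valued maximal inequality, $\mathbf E$ is bounded on $L^r(\ell^2)$ uniformly in $M$. Moreover, $\|H^{1/4}f\|\sim\|H_0^{1/4}f\|$ for all $\kappa\leq\kappa_{\rm c}$ by \cite[Theorem~1.1]{FMS}. This gives
$$
\|\one_{|D|\gtrsim M}\phi(H)\|+\|\phi(H)\one_{|D|\lesssim1/M}\|\lesssim M^{-\alpha/4}.
$$
By scaling, $\mathbf E$ has norm $O(M^{-\alpha/4})$ on $L^2(\ell^2)$. By interpolation, we can fix $M$ so that $\mathbf E$ and $\mathbf E^*$ have norm at most $1/2$ on $L^p(\ell^2)$. From $\mathbf{PF}=\mathbf{FP}=\mathbf F$ we obtain
$$
\mathbf F=(1-\mathbf E)^{-1}\,\mathbf{BFB}\,(1-\mathbf E^*)^{-1}.
$$

It remains to bound $\mathbf{BFB}$. Let $m^k=\psi F(2^{k\alpha}\cdot)$ and, for fixed $T$, let
$$
K_k=\beta(2^{-k}D)\,m^k_T(2^{-k\alpha}H)\,\beta(2^{-k}D).
$$
Suppose that $\mathfrak N_s(F)=1$ with $s>S(\gamma^*,\mu)$. By scaling and Propositions~\ref{prop:kernel} and~\ref{prop:single}, Lemma~\ref{lem:scales} applies with $a'=CT^{d+2}$ and $a=CT^{-c}$ for some $c>0$. Summing over $T$ proves the upper bound in (a).

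Now suppose that $\mathfrak M_s(F)=1$ with $s>d\mu$. Then $\|K_k\|_{2\to2}\lesssim T^{-s}$. The $m^k$ are bounded in $H^{s-\epsilon}$, so $\|K_k\|_{\infty\to\infty}\lesssim T^{d/2-s+2\epsilon}$ by Proposition~\ref{prop:single}. Hence $\|K_k\|_{p\to p}\lesssim T^{d\mu-s+2\epsilon}$, and we conclude as before.
\end{proof}

\section{Propagation estimates for $H$}\label{s:propagation}

\subsection{Cutoffs and commutators}
Fix a compact annulus $\ck\subset\R^d\setminus\{0\}$ centered at $0$. Fix a radial $\beta^\circ\in C_c^\infty(\R^d\setminus\{0\})$ equal to one near $\ck$, and set $a(\xi)=|\xi|^\alpha\beta^\circ(\xi)$. For $b\geq1$, let $V_b$ be smooth, real, and radial with
$$
V_b=V\ \text{ on }\ |x|\geq c_0b,\qquad|\partial^\nu V_b(x)|\lesssim(b+|x|)^{-\alpha-|\nu|}.
$$
Here $c_0\leq1/2$ is a small constant depending on $\beta^\circ$. Put
$$
P_b:=H_0-V_b,\qquad\omega_b(x)^2:=b^{-1}\langle x/b\rangle^{-1-\alpha}.
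$$

Given a direction $e$, we rotate so that $e=e_d$ and write $x=(x',x_d)$. For $0<\sigma\leq1\leq\sigma^2L$, a \emph{$(\sigma,L)$-cutoff} in direction $e$ is an operator $B=\beta(D)\chi(x)$ with $\chi\in C_c^\infty(\R^d)$ and
\begin{gather*}
\supp\beta\subset\{\xi\in\ck:\ |\xi/|\xi|-e|\lesssim\sigma\},\\
|\partial_{\xi'}^\nu\partial_{\xi_d}^j\beta|\lesssim\sigma^{-|\nu|},\qquad|\partial_{x'}^\nu\partial_{x_d}^j\chi|\lesssim(\sigma L)^{-|\nu|}L^{-j}.
\end{gather*}
For $\sigma=1$ the direction plays no role. We write $B\prec\tilde B$ if $\tilde\beta=1$ on $\supp\beta$ and $\tilde\chi=1$ on $\supp\chi$. If $V=V_b$ on $\supp\chi$, then $B^*$ maps $L^2$ into the domain of $H$, and $BH=BP_b$ on that domain.

Taylor's formula and Schur's test give
\begin{align}\label{eq:taylor}
[\beta(D),f]=\sum_{0<|\nu|<N}c_\nu\,(\partial^\nu f)\,(\partial^\nu\beta)(D)+O\big(\|\nabla^Nf\|_\infty\,\||x|^N\check\beta\|_1\big).
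\end{align}
The same holds, with other constants $c_\nu$, when the two factors in the sum are interchanged. In particular, $B\prec\tilde B$ implies $B=B\tilde B+O((\sigma^2L)^{-N})$.

\begin{lemma}\label{lem:comm}
Let $B\prec\tilde B$ be $(\sigma,L)$-cutoffs and $h:=\max\{(\sigma^2L)^{-1},(\sigma b)^{-1}\}\leq1$. Then there are operators $C_1,C_2=O(1)$ such that
$$
[P_b,B]=\left(L^{-1}C_1+\sigma^{-1}b^{-\alpha}\,\omega_bC_2\,\omega_b\right)\tilde B+O(h^N).
$$
\end{lemma}

\begin{proof}
We have $[P_b,B]=\beta(D)[H_0,\chi]-[V_b,\beta(D)]\chi$. The operator $B(1-\Delta)$ is a finite sum of cutoffs supported where $B$ is. Hence $B(1-\beta^\circ(D))H_0=O(h^N)$, and we may replace $H_0$ by $a(D)$.

By \eqref{eq:taylor}, the first term is then, up to $O(h^N)$, a combination of the operators $(\beta\,\partial^\nu a)(D)\,\partial^\nu\chi$ with $\nu\neq0$. Each of them is $L^{-1}$ times a cutoff $B'\prec\tilde B$, because $\nabla_{\xi'}a=O(\sigma)$ on $\supp\beta$ and $(\sigma L)^{-2}\leq L^{-1}$. Likewise, the second term is a combination of the operators $(\partial^\nu V_b)(\partial^\nu\beta)(D)\chi$ with $\nu\neq0$. Here
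$$
\sigma^{-|\nu|}|\partial^\nu V_b|\lesssim\sigma^{-1}b^{-\alpha}\omega_b^2,\qquad\sigma^{|\nu|}\omega_b\,(\partial^\nu\beta)(D)\,\omega_b^{-1}=O(1),
$$
the latter by Schur's test and $\sigma b\geq1$. In every term, $\tilde B$ can be inserted on the right at the cost of $O(h^N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
The kernel is bounded because $\me{-itH}$ is unitary. So let $L:=|x-y|/10\geq\langle t\rangle$. Taking adjoints if necessary, assume $|x|\geq5L$.

Choose $(1,L)$-cutoffs $B_1\prec\dots\prec B_{N+1}$ with $\supp\chi_k\subset B(x,L)$, with $\chi_1=1$ on $B(x,L/2)$, and with $\beta_1=1$ on $\supp\beta$. Let $u(t)=\me{-itH}\check\beta'(\cdot-y)$. Then the kernel is $O(\|B_1u(t)\|+L^{-N})$, and $\|B_ku(0)\|\lesssim L^{-N}$. Since $(i\partial_t-P_L)B_ku=-[P_L,B_k]u$, Lemma~\ref{lem:comm} gives
$$
\sup_{|t'|\leq|t|}\|B_ku(t')\|\lesssim L^{-N}+\frac{|t|}L\sup_{|t'|\leq|t|}\|B_{k+1}u(t')\|.
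$$
Iterate this $N$ times.
\end{proof}

\subsection{Local energy estimates}
The first estimate relies only on homogeneity.

\begin{lemma}\label{lem:dilation}
Let $B$ be a $(1,L)$-cutoff with $\supp\chi\subset B(0,CL)$. For $T\geq1$ and $\lambda$ in a compact subset of $(0,\infty)$,
$$
\|Bu\|^2\lesssim\frac LT\,\|(1+T^2(H-\lambda)^2)u\|^2 .
$$
\end{lemma}

\begin{proof}
Let $A=\frac12(x\cdot D+D\cdot x)$. Since $AB^*=O(L)$,
$$
\|Bu\|^2\lesssim\langle u,(1+A^2/L^2)^{-1}u\rangle=\frac L2\int_\R\me{-L|s|}\langle u,\me{isA}u\rangle\,ds .
$$
Conjugation by $\me{isA}$ multiplies $H$ by $\me{\pm\alpha s}$. For every $E\geq0$, one of $E$ and $\me{\pm\alpha s}E$ has distance $\gtrsim\min\{|s|,1\}$ from $\lambda$. Therefore
$$
|\langle u,\me{isA}u\rangle|\lesssim(1+T\min\{|s|,1\})^{-2}\|(1+T^2(H-\lambda)^2)u\|^2,
$$
and we integrate in $s$.
\end{proof}

From here until the end of Section~\ref{s:single}, we fix $0<\rho<\min\{\alpha,1\}$ and a small $\epsilon>0$. We let $T$ be large and put $R=T^{1+\epsilon}$. A quantity is \emph{negligible} if it is $O(R^{-N})$ for all $N$. A \emph{$\sigma$-tube} has length $\sim R$ and width $\sim\sigma R$. The next result says that waves which stay outside $B(0,b)$ travel along straight tubes.

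\begin{proposition}\label{prop:tube}
Let $d\geq2$, $R^{\epsilon/2}\lesssim b\leq R$, $R^\epsilon\leq L\lesssim R$, and $\max\{b^{-\rho},L^{-\rho/2}\}\leq\sigma\ll1$. Let $B=\beta(D)\chi$ be a $(\sigma,L)$-cutoff in direction $e$ with $\supp\chi\subset\cd\cap\ct$, where $\cd$ is a ball of radius $O(L)$ and $\ct$ is a $\sigma$-tube in direction $e$. Let $\beta^*$ be bounded and equal to one on $\supp\beta+\{|\xi'|\leq c\sigma,\ |\xi_d|\leq c\}$. Assume that
\begin{enumerate}
\item[(i)] $2\ct\cap B(0,b)=\emptyset$, or
\item[(ii)] all angular momenta of $g\in L^2$ are at least $b$.
\end{enumerate}
Then
$$
\int_{|t|\leq2T}\|B\me{-itH}g\|^2\,dt\lesssim L\,\|\one_{2\ct}\beta^*(D)g\|^2+R^{-N}\|g\|^2 .
$$
\end{proposition}

\begin{proof}
Let $\|g\|=1$. Enlarging $\ck$ slightly, choose a long finite chain of $(\sigma,R)$-cutoffs with $B\prec B_1\prec B_2\prec\cdots$, $\supp\chi_k\subset2\ct$, and $\beta^*=1$ on $\supp\beta_k$.

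\medskip\noindent
{\bf Step 1: Removal of the singularity.}
Put $u=\me{-itH}g$ in case (i) and $u=\beta^\circ(D)\me{-itH}g$ in case (ii). As $B(1-\beta^\circ(D))$ is negligible, it suffices to estimate $Bu$. We claim that $v_k:=B_ku$ satisfies
\begin{align}\label{eq:vk}
(i\partial_t-P_b)v_k=f_k,\qquad f_k=-[P_b,B_k]u+\text{negligible}.
\end{align}
In case (i) this is clear. In case (ii), consider $(V-V_b)\beta^\circ(D)$ in a channel $\ell\geq b$. Composed with the Hankel transform, it has the kernel
$$
(V-V_b)(r)\sqrt{rk}\,J_\nu(rk)\,\beta^\circ(k),\qquad\nu=\ell+d/2-1,
$$
on $L^2(0,\infty)$. This kernel vanishes for $r>c_0b$, and $|J_\nu(z)|\leq(\mathrm ez/2\nu)^\nu$. For small $c_0$, its Hilbert--Schmidt norm is therefore $O(2^{-b})$, uniformly in $\ell$. Since $\me{-itH}$ preserves angular momenta, $(i\partial_t-P_b)u$ equals $[V_b,\beta^\circ(D)]\me{-itH}g$ up to a negligible term. Finally, $B_k[V_b,\beta^\circ(D)]$ is negligible by \eqref{eq:taylor}, because $\nabla\beta^\circ$ vanishes near $\ck$. This proves \eqref{eq:vk}.

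\medskip\noindent
{\bf Step 2: A positive commutator.}
Let $z$ be the center of $\cd$ and set
$$
\omega(x_d)^2=b^{-1}\langle x_d/b\rangle^{-1-\alpha}+L^{-1}\langle(x_d-z_d)/L\rangle^{-2},\qquad G(x_d)=\int_{-\infty}^{x_d}\omega^2 .
$$
Then $G$ is bounded, $\omega_b\leq\omega$, and $\one_\cd\lesssim L^{1/2}\omega$. Moreover,
$$
G(y_d)-G(x_d)=(y_d-x_d)\,\omega(x_d)\omega(y_d)\left(1+O\big(R^{-\epsilon/2}\langle x-y\rangle^C\big)\right).
$$
Schur's test yields $i[a(D),G]=\omega\big((\partial_da)(D)+O(R^{-\epsilon/2})\big)\omega$.

The Fourier transform of $v_k$ is supported in $\supp\beta_k$. On a neighborhood of this set of fixed size, $\partial_da\gtrsim1$. By Schur's test again, the part of $\omega v_k$ with frequencies outside this neighborhood has norm $O(R^{-\epsilon/2})\|\omega v_k\|$. Since $H_0v_k=a(D)v_k$ and $[V_b,G]=0$, we conclude that
$$
\langle v_k,i[P_b,G]v_k\rangle\gtrsim\|\omega v_k\|^2 .
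$$

\medskip\noindent
{\bf Step 3: Iteration.}
Let $E_k^2=\sup_{|t|\leq2T}\|v_k\|^2+\int_{|t|\leq2T}\|\omega v_k\|^2dt$. We integrate the time derivatives of $\|v_k\|^2$ and $\langle v_k,Gv_k\rangle$. By Step~2, \eqref{eq:vk}, and Lemma~\ref{lem:comm},
\begin{align*}
E_k^2&\lesssim\|v_k(0)\|^2+\int_{|t|\leq2T}\big(|\langle v_k,f_k\rangle|+|\langle Gv_k,f_k\rangle|\big)\,dt\\
&\lesssim\|\one_{2\ct}\beta^*(D)g\|^2+\big(T/R+\sigma^{-1}b^{-\alpha}\big)E_kE_{k+1}+R^{-N}.
\end{align*}
Here $T/R+\sigma^{-1}b^{-\alpha}\leq T^{-\epsilon}+b^{\rho-\alpha}$ is bounded by a negative power of $R$, while $E_k\lesssim T^{1/2}$ for every $k$. Iterating, we find $E_1\lesssim\|\one_{2\ct}\beta^*(D)g\|+R^{-N}$. It remains to note that $\|Bu\|\lesssim L^{1/2}\|\omega v_1\|+R^{-N}$.
\end{proof}

\section{Linear and bilinear estimates for quasimodes}\label{s:quasimodes}

For large $L$ and for $\lambda$ in a compact subset of $(0,\infty)$, define
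$$
\cn_\lambda(v):=L^{-1/2}\|v\|+L^{1/2}\|(P_L-\lambda)v\| .
$$

\begin{proposition}\label{prop:quasi}
Let $v,v_1,v_2\in L^2$ have Fourier support in $\ck$. Let $\cd$ be a ball of radius $O(L)$, $q\geq2$, and $\mu=\mu(q)$. Then $\|v\|_\infty\lesssim\cn_\lambda(v)$. If $d\geq2$, the following also hold.
\begin{enumerate}
\item[(a)] If $\mu\leq\frac1{d+1}$, then $\|v\|_{L^q(\cd)}\lesssim L^{(1-(d+1)\mu)/2}\cn_\lambda(v)$.
\item[(b)] Let $\frac1{d+2}<\mu\leq\frac1{d+1}$ and $L^{-\rho/2}\leq\sigma\ll1$. If $\hat v_1,\hat v_2$ are supported in cones of aperture $\lesssim\sigma$ at angular distance $\sim\sigma$, then
$$
\|v_1v_2\|_{L^{q/2}(\cd)}\lesssim L^\epsilon\sigma^{2((d+1)\mu-1)}\cn_{\lambda_1}(v_1)\,\cn_{\lambda_2}(v_2).
$$
\item[(c)] If all angular momenta of $v$ are $\lesssim b$, where $1\leq b\leq L^{1/2}$, then
$$
|v(x)|\lesssim(b/L)^{(d-1)/2}\cn_\lambda(v),\qquad|x|\sim L .
$$
\end{enumerate}
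\end{proposition}

We use two known results on oscillatory integrals. For $i=1,2$, $y\in\R^d$, and $0<h\leq1$, let
$$
\cs_if(y)=\int_{\R^{d-1}}\me{i\phi_i(y,\eta)/h}a_i(y,\eta)f(\eta)\,d\eta .
$$
Assume that the $a_i$ lie in a bounded subset of $C_c^\infty$ and that $\phi_i$ is a sufficiently small real $C^\infty$-perturbation of $y'\cdot\eta+(y_d-s_i)q_i(\eta)$. Here the $s_i$ are bounded, and the $q_i$ are bounded in $C^\infty$ and have uniformly negative definite Hessians. Stein's theorem \cite[Ch.~IX, \S1]{Stein} states that
\begin{align}\label{eq:stein}
\|\cs_if\|_q\lesssim h^{d/q}\|f\|_2,\qquad q=\tfrac{2(d+1)}{d-1}.
\end{align}
If, in addition, $|\nabla q_1(\eta_1)-\nabla q_2(\eta_2)|\gtrsim1$ on the supports, then Lee's theorem \cite[Theorem~1.1]{Lee} states that
\begin{align}\label{eq:lee}
\|\cs_1f_1\,\cs_2f_2\|_{q/2}\lesssim h^{2d/q-\epsilon}\|f_1\|_2\|f_2\|_2,\qquad q\geq\tfrac{2(d+2)}d .
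\end{align}
The constants are uniform over such families; see also \cite[Section~3]{BS}.

\begin{proof}[Proof of Proposition~\ref{prop:quasi}]
We pass to an evolution equation as in \cite{KTZ}.

\medskip\noindent
{\bf Step 1: Elliptic reductions.}
Let $k(x)=(\lambda+V_L(x))^{1/\alpha}$ and $k_0=\lambda^{1/\alpha}$. Suppose that $p(x,\xi)=r(x,\xi)(|\xi|^\alpha-k(x)^\alpha)$ for $\xi\in\supp\hat v$, where $|\partial_x^\nu\partial_\xi^{\nu'}r|\lesssim L^{-|\nu|}$. Then $p(x,D)v=r(x,D)(P_L-\lambda)v+[r(x,D),V_L]v$, so
\begin{align}\label{eq:division}
\|p(x,D)v\|\lesssim L^{-1/2}\cn_\lambda(v).
\end{align}
Fixed smooth Fourier cutoffs commute with $P_L$ up to $O(1/L)$, so they increase $\cn_\lambda$ by at most a constant factor.

Let $c>0$ be small, and let $v^{\rm ell}$ be the part of $v$ with $||\xi|-k_0|\gtrsim c$, cut off smoothly. As $V_L=O(L^{-\alpha})$, we have $\|v^{\rm ell}\|\lesssim L^{-1/2}\cn_\lambda(v)$. By Bernstein's inequality, $\|v^{\rm ell}\|_q\lesssim L^{-1/2}\cn_\lambda(v)$ and $\|v\|_q\lesssim L^{1/2}\cn_\lambda(v)$. So in the $L^\infty$-bound, in (a), and in (b), we may discard these parts and assume $||\xi|-k_0|\leq c$ on the Fourier support.

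In (b), we rotate so that both cones lie within $O(\sigma)$ of $e_d$. For the linear bounds, we split $v$ into finitely many cones and let $\sigma$ be a small constant.

\medskip\noindent
{\bf Step 2: Parabolic rescaling.}
Apply \eqref{eq:division} to $p=\xi_d-(k(x)^2-|\xi'|^2)^{1/2}$. Let $z$ be the center of $\cd$, and set
$$
h=(\sigma^2L)^{-1},\qquad x=z+(\sigma Ly',Ly_d),\qquad\tilde v(y)=(\sigma L)^{\frac{d-1}2}\zeta(y_d)\,\me{-ik_0x_d}v(x),
$$
where $\zeta\in C_c^\infty(\R)$ equals one when $x\in\cd$. Then
$$
\|\tilde v\|+h^{-1}\|(hD_{y_d}-\tilde q(y,hD_{y'}))\tilde v\|\lesssim\cn_\lambda(v),\qquad
\tilde q(y,\eta)=\frac{(k^2-\sigma^2|\eta|^2)^{1/2}-k_0}{\sigma^2},
$$
with $\tilde q$ cut off outside the relevant bounded set of $\eta=\xi'/\sigma$. Let $q_0(\eta)$ be the same expression with $k$ replaced by $k_0$. Its Hessian is uniformly negative definite, and
$$
\tilde q-q_0=O(\sigma^{-2}L^{-\alpha})=O(L^{\rho-\alpha})\quad\text{in }C^\infty .
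$$

By Duhamel's formula, $\tilde v(\cdot,y_d)=\int_{s<y_d}U(y_d,s)f_s\,ds$, where the propagator $U$ is bounded on $L^2(\R^{d-1})$ and $\int\|f_s\|\,ds\lesssim\cn_\lambda(v)$. As $z$ is arbitrary, $\sup_{x_d}\|v(\cdot,x_d)\|\lesssim\cn_\lambda(v)$. Bernstein's inequality in $x'$ now gives the $L^\infty$-bound.

We next use the WKB parametrix \cite[Section~10.2]{Zworski}. Up to $O(h^N)$, it writes $U(y_d,s)f_s$ as $h^{-(d-1)/2}\cs$ applied to the unitary semiclassical Fourier transform of $f_s$. The $\eta$-support of the amplitude can be taken in a small neighborhood of the frequency support of $\tilde v$. The phase solves $\partial_{y_d}\phi=\tilde q(y,\nabla_{y'}\phi)$ with $\phi=y'\cdot\eta$ at $y_d=s$. Hence
$$
\phi=y'\cdot\eta+(y_d-s)q_0(\eta)+O(L^{\rho-\alpha})\quad\text{in }C^\infty .
$$
The kernel of the parametrix decreases rapidly beyond a bounded distance from the diagonal. We may thus apply \eqref{eq:stein} and \eqref{eq:lee} on unit cubes in $y'$, sum over the cubes, and integrate in $s$. In the original variables, each function contributes $\cn_\lambda(v)$ times
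$$
\big((\sigma L)^{d-1}L\big)^{1/q}(\sigma L)^{-\frac{d-1}2}h^{\frac dq-\frac{d-1}2}=\sigma^{(d+1)\mu-1}.
$$
This proves (a) for $\mu=1/(d+1)$. Smaller $\mu$ follow from H\"older's inequality and $\|v\|\leq L^{1/2}\cn_\lambda(v)$. It also proves (b). Indeed, $-\nabla q_0(\eta)=(1+O(c))\,\xi'/(\sigma\xi_d)$ on the Fourier supports, so the separation needed in \eqref{eq:lee} holds even if $\lambda_1\neq\lambda_2$.

\medskip\noindent
{\bf Step 3: Small angular momenta.}
Let $Y(r)=r^{(d-1)/2}v(r\,\cdot)\in L^2(\Sph)$. Apply \eqref{eq:division} to $p=|\xi|^2-k^2$. Since $b^2/L^2\leq1/L$, we get $\|Y''+k^2Y\|_{L^2(r\sim L)}\lesssim L^{-1/2}\cn_\lambda(v)$. Thus $E=\|Y'\|^2+k^2\|Y\|^2$ satisfies
$$
\sup_{r\sim L}E(r)\lesssim\int_{r\sim L}\big(L^{-1}E+|E'|\big)\,dr\lesssim\cn_\lambda(v)^2 .
$$
Now (c) follows from $\|Y(r)\|_\infty\lesssim b^{(d-1)/2}\|Y(r)\|_2$.
\end{proof}

\section{Estimates at a single frequency scale}\label{s:single}

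This section contains the proof of Proposition~\ref{prop:single}. Bounded $T$ are covered by Proposition~\ref{prop:kernel}, so let $T$ be large and $\|m\|_{H^s}=1$. We write $X\lessapprox Y$ if $X\lesssim R^{C\epsilon}Y$ up to a negligible term, with $C$ independent of $\epsilon$.

\subsection{Reductions}
For $q=2$, the claim follows from $\|m_T\|_\infty\lesssim T^{1/2}\|m_T\|_2$. We will prove
\begin{align}\label{eq:goal}
\|\beta(D)m_T(H)\beta(D)\|_{q\to q}\lessapprox R^{d\mu}\|m_T\|_2
\end{align}
for $q=\infty$ and, if $d\geq2$, for the exponent $q>2$ given by
\begin{align}\label{eq:mu}
\mu=\frac1{d+1+\rho(d-1)},\qquad0<\rho<\min\Big\{\alpha,\frac1{d-1}\Big\}.
\end{align}
As $\rho$ tends to its upper limit, $\mu$ tends to $1/(2d-\gamma^*)$. This is the corner of the piecewise linear function $S(\gamma^*,\cdot)$, so the proposition follows by Riesz--Thorin interpolation. Note that \eqref{eq:mu} implies $\frac1{d+2}<\mu<\frac1{d+1}$ and
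\begin{align}\label{eq:numerology}
1-(d+1)\mu=\rho(d-1)\mu,\qquad2d\mu-1=(1-\rho)(d-1)\mu>0 .
\end{align}

By Proposition~\ref{prop:kernel}, the part of the kernel with $|x-y|\gtrsim R$ gives a negligible operator. It therefore suffices to prove \eqref{eq:goal} from $L^q(\cb)$ to $L^q(\cb)$ for every ball $\cb$ of radius $R$. Let $g=\beta(D)\one_\cb f$ with $\|f\|_q=1$, so that $\|g\|_q\lesssim1$ and $\|g\|_2\lesssim R^{d\mu}$.

Let $I'\subset(0,\infty)$ be a compact neighborhood of $I$. Let $\hat\zeta\in C_c^\infty((-2,2))$ equal one on $[-1,1]$. Then $m_T=m_T*T\zeta(T\cdot)$, and $\|m_T\|_{L^1(\R\setminus I')}$ is negligible. So we may replace $m_T(H)g$ by
$$
\cm g:=\int_{I'}m_T(\lambda)\,u_\lambda\,d\lambda,\qquad u_\lambda:=T\zeta(T(H-\lambda))g .
$$

We call $\cb$ \emph{far} if its distance from $0$ exceeds a large multiple of $R$, and \emph{near} otherwise. Up to a negligible error on $\cb$, we may insert between $\beta(D)$ and $\cm g$ any bounded function equal to one on $2\cb$.

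In the far case, we insert a bump function $\chi_L$ supported in $3\cb$ and put $L=R$. In the near case, we insert a radial dyadic partition of unity. It consists of one function supported in $B(0,2R^\epsilon)$ and $O(\log R)$ functions $\chi_L$ supported in $L/2\leq|x|\leq2L$, with $R^\epsilon\leq L\lesssim R$. The central piece contributes $\lessapprox\|m_T\|_2\|g\|_2$. This follows from Bernstein's inequality, Lemma~\ref{lem:dilation}, and
\begin{align}\label{eq:plancherel}
\int_\R\|(1+T^2(H-\lambda)^2)u_\lambda\|^2\,d\lambda\lesssim T\|g\|^2 .
\end{align}
In both cases, it remains to show
\begin{align}\label{eq:goal2}
\|\beta(D)\chi_L\cm g\|_q\lessapprox R^{d\mu}\|m_T\|_2 .
\end{align}
The function on the left is negligible at distance $\gtrsim L$ from $\supp\chi_L$, in particular outside a ball $\cd$ of radius $O(L)$.

\subsection{Square functions of quasimodes}
Let $B=\beta'(D)\chi$ be a $(\sigma,L)$-cutoff with $\sigma\geq L^{-\rho/2}$ and $\supp\chi\subset\supp\chi_L$. Put
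$$
\cq(B,g):=\Big(\int_{I'}\cn_\lambda(Bu_\lambda)^2\,d\lambda\Big)^{1/2}.
$$
Take $\tilde B\succ B$. Since $BH=BP_L$ and $\sigma^{-1}L^{-\alpha}\leq1$, Lemma~\ref{lem:comm} with $b=L$ gives
$$
\cn_\lambda(Bu_\lambda)\lessapprox L^{-1/2}\big(\|\tilde Bu_\lambda\|+\|B\,T(H-\lambda)u_\lambda\|\big).
$$
The function $T(H-\lambda)u_\lambda$ has the same form as $u_\lambda$, with $\zeta(E)$ replaced by $E\zeta(E)$. Hence \eqref{eq:plancherel}, combined with Lemma~\ref{lem:dilation} in the near case, yields
\begin{align}\label{eq:Q1}
\cq(\beta(D)\chi_L,g)\lessapprox\|g\|_2 .
\end{align}
Together with the $L^\infty$-bound in Proposition~\ref{prop:quasi} and Cauchy--Schwarz in $\lambda$, this proves \eqref{eq:goal2} for $q=\infty$. From now on, $d\geq2$ and \eqref{eq:mu} holds.

Plancherel's theorem in $\lambda$ gives $\int\|\tilde Bu_\lambda\|^2d\lambda\lesssim\int_{|t|\leq2T}\|\tilde B\me{-itH}g\|^2dt$. So if $\chi$ is supported in a bounded dilate of a $\sigma$-tube $\ct$, and if Proposition~\ref{prop:tube} applies to $\tilde B$ and $g$, then
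\begin{align}\label{eq:Q2}
\cq(B,g)\lessapprox\|\one_{C\ct}\beta^*(D)g\|_2 .
\end{align}
We take $\beta^*$ to be a symbol of the same type as $\beta'$, so that $\|\check\beta^*\|_1\lesssim1$. Both \eqref{eq:Q1} and \eqref{eq:Q2} hold for general $g\in L^2$, with negligible terms measured relative to $\|g\|_2$.

Let $\Pi_b$ multiply the channel $\ell$ by $\eta(\ell/b)$, where $\eta$ is smooth, equals one on $[0,1]$, and vanishes on $[2,\infty)$. By \eqref{eq:zonal}, the $\Pi_b$ are uniformly bounded on $L^r(\R^d)$ for $1\leq r\leq\infty$. In the near case we split
\begin{align}\label{eq:split}
g=(1-\Pi_{\sqrt L})g+\sum_{b_0\leq b<\sqrt L}(\Pi_{2b}-\Pi_b)g+\Pi_{b_0}g,
\end{align}
where $b$ and $b_0\sim R^{\epsilon/2}$ are of the form $2^{-j}\sqrt L$.

\subsection{Far balls and large angular momenta}
We treat the far case and the first term of \eqref{eq:split} together, and call that term $g$ again. In both situations, \eqref{eq:Q2} is available with $b=\sqrt L$ for all $L^{-\rho/2}\leq\sigma\ll1$.

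Let $j_*=\lceil1/\epsilon\rceil$, $K=L^{\rho/(2j_*)}\lesssim R^\epsilon$, and $\sigma_j=K^{-j}$. For $1\leq j\leq j_*$, take a smooth conic partition of unity of aperture $\sigma_j$. Let $\beta_\theta$, $\theta\in\Theta_j$, be the nonzero products of $\beta$ with one member of each of the first $j$ partitions. For fixed $j$, their supports have bounded overlap. Put $U=\beta(D)\chi_L\cm g$ and $U_\theta=\beta_\theta(D)\chi_L\cm g$.

Each $U_\theta$ with $\theta\in\Theta_{j-1}$ is the sum of $O(K^{d-1})$ children. At a given point, let $U_{\theta_1}$ be the child of largest modulus. The children within angular distance $100\sigma_j$ of $\theta_1$ contribute $O(|U_{\theta_1}|)$, with a constant independent of $K$. Every other child satisfies $|U_{\theta_2}|\leq|U_{\theta_1}U_{\theta_2}|^{1/2}$. Using the triangle inequality at the first level and this dichotomy afterwards, we obtain
\begin{align}\label{eq:broad}
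|U|\lessapprox\max_{\theta\in\Theta_{j_*}}|U_\theta|+\max_{2\leq j\leq j_*}\ \max_{\theta_1,\theta_2\in\Theta_j}|U_{\theta_1}U_{\theta_2}|^{1/2},
\end{align}
where the angular distance of $\theta_1$ and $\theta_2$ lies between $100\sigma_j$ and $CK\sigma_j\ll1$.

For $\theta\in\Theta_j$, tile $\cd$ by $\sigma_j$-tubes $\ct$ in the direction of $\theta$. Let $\chi_\ct$ be a bump function equal to one on $2\ct$. On $\ct$, the function $U_\theta$ differs negligibly from $U_{\theta,\ct}:=\beta_\theta(D)\chi_\ct\chi_L\cm g$. Set
$$
a_{\theta,\ct}:=\|m_T\|_2\,\|\one_{C\ct}\beta^*_\theta(D)g\|_2 .
$$
Interpolation between $L^2$ and $L^\infty$ gives $\sum_\theta\|\beta_\theta^*(D)g\|_q^q\lesssim\|g\|_q^q\lesssim1$. By H\"older's inequality,
\begin{align}\label{eq:asum}
\Big(\sum_{\theta\in\Theta_j}\sum_\ct a_{\theta,\ct}^q\Big)^{1/q}\lesssim\sigma_j^{(d-1)\mu}R^{d\mu}\|m_T\|_2 .
\end{align}
Proposition~\ref{prop:quasi}(a),(b), Cauchy--Schwarz in the energy variables, and \eqref{eq:Q2} give
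\begin{align*}
\|U_{\theta,\ct}\|_{L^q(\cd)}&\lessapprox L^{(1-(d+1)\mu)/2}a_{\theta,\ct},\\
\|U_{\theta_1,\ct_1}U_{\theta_2,\ct_2}\|_{L^{q/2}(\cd)}&\lessapprox\sigma_j^{2((d+1)\mu-1)}a_{\theta_1,\ct_1}a_{\theta_2,\ct_2}.
\end{align*}
Only pairs with $\ct_1\cap\ct_2\neq\emptyset$ matter, and each $(\theta_1,\ct_1)$ has $O(K^C)$ such partners. We bound the maxima in \eqref{eq:broad} by $\ell^q$-sums and use \eqref{eq:asum}. Since $\sigma_{j_*}=L^{-\rho/2}$, we get
$$
\|U\|_{L^q(\cd)}\lessapprox\Big(L^{(1-(d+1)\mu-\rho(d-1)\mu)/2}+\max_j\sigma_j^{2d\mu-1}\Big)R^{d\mu}\|m_T\|_2 .
$$
By \eqref{eq:numerology}, the expression in parentheses is at most $2$.

\subsection{Small angular momenta}
Let $b_0\leq b<\sqrt L$ and $\sigma=b^{-\rho}$. Consider the linear map
$$
f\mapsto U:=\beta(D)\chi_L\cm g_b,\qquad g_b:=(\Pi_{2b}-\Pi_b)\beta(D)\one_\cb f .
$$
By \eqref{eq:Q1}, its norm on $L^2$ is $\lessapprox L^{1/2}\|m_T\|_2$. We claim that
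\begin{align}\label{eq:lowinfty}
\|U\|_\infty\lessapprox(b/L)^{\frac{d-1}2}(\sigma^{d-1}R^d)^{1/2}\|m_T\|_2\|f\|_\infty .
\end{align}

It suffices to consider a point $x_0=|x_0|e$ with $|x_0|\sim L$. As $\beta$ and $\chi_L$ are radial, $U=\Pi_{4b}U$. Let $K_b(e\cdot y)$ be the kernel of $\Pi_{4b}$. Applied to a plane wave and evaluated at $x_0$, this operator gives
$$
\int_{\Sph}K_b(e\cdot y)\,\me{i|x_0|\xi\cdot y}\,dy .
$$
This integral is negligible if $\xi\in\ck$ makes an angle at least $\sigma$ with both $e$ and $-e$. Indeed, the region $|y-e|\geq\sigma/4$ is negligible by \eqref{eq:zonal}. On $|y-e|\leq\sigma/2$, each integration by parts gains $b/(L\sigma)\leq b^{\rho-1}$.

So we may replace $\beta$ by $\beta_++\beta_-$, where $\beta_\pm$ is $\beta$ cut off to a cone of aperture $2\sigma$ around $\pm e$. The kernel $(\Pi_{4b}\beta_\pm(D))(x_0,x)$ decreases rapidly for $|x-x_0|\gg L/b+1/\sigma$. This scale is smaller than $\sigma R$ by a power of $R$. Let $\ct$ be the $\sigma$-tube centered at $x_0$ in direction $e$, and let $B_\pm=\beta_\pm(D)\chi_\ct\chi_L$. We have shown that
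$$
U(x_0)=\sum_\pm(\Pi_{4b}B_\pm\cm g_b)(x_0)+\text{negligible}.
$$
Since $\Pi_{4b}$ commutes with $P_L$, we have $\cn_\lambda(\Pi_{4b}v)\lesssim\cn_\lambda(v)$. Proposition~\ref{prop:quasi}(c) and \eqref{eq:Q2} now give \eqref{eq:lowinfty}.

By interpolation and \eqref{eq:numerology}, the norm of $f\mapsto U$ on $L^q$ is
$$
\lessapprox L^{\frac12-d\mu}\,b^{(1-\rho)(d-1)\mu}R^{d\mu}\|m_T\|_2=\big(b/\sqrt L\big)^{2d\mu-1}R^{d\mu}\|m_T\|_2 .
$$
This is summable over $b<\sqrt L$.

For the last term in \eqref{eq:split}, we use only \eqref{eq:Q1}, Proposition~\ref{prop:quasi}(c), and H\"older's inequality between $L^2$ and $L^\infty$. They bound its contribution by
$$
L^{\frac12-d\mu}b_0^{(d-1)\mu}\|m_T\|_2\|g\|_2\lessapprox R^{d\mu}\|m_T\|_2 .
$$
This proves \eqref{eq:goal2}, and with it Proposition~\ref{prop:single}.\qed

\section{Diagonalization of $H$}\label{s:mellin}

Let $d\geq2$. We follow the construction given in \cite{XYZ} for $d=3$, $\alpha=1$, and $\kappa<\kappa_{\rm c}$. Until Subsection~\ref{ss:Lp}, $\alpha$ is arbitrary.

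\subsection{The Mellin symbol}
In the channel $\ell$, put $n=\ell+d/2$ and
$$
\tilde f(z)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{d/2+z}f(r)\,\frac{dr}r,\qquad
G_n(z)=2^z\frac{\Gamma(\frac{n+z}2)}{\Gamma(\frac{n-z}2)},\qquad
\Psi_n(\zeta)=\frac{G_n(\zeta+\frac\alpha2)}{G_n(\zeta-\frac\alpha2)} .
$$
The map $f\mapsto\tilde f(i\,\cdot)$ is unitary. For a spherical harmonic $Y_\ell$ of degree $\ell$, the Fourier transform of $|x|^{-d/2-z}Y_\ell$ is $(-i)^\ell G_n(z)^{-1}|\xi|^{-d/2+z}Y_\ell$; see \cite[Ch.~IV]{SW}. Hence, if $G$ multiplies $\tilde f(i\tau)$ by $G_n(i\tau)$, then
\begin{align}\label{eq:G}
|D|=G\,|x|^{-1}G^* .
\end{align}
Moreover, for $f\in C_c^\infty((0,\infty))\otimes Y_\ell$ with $\|Y_\ell\|_2=1$,
\begin{align}\label{eq:form}
\langle f,Hf\rangle=\int_\R(\Psi_n(i\tau)-\kappa)\,|\tilde f(i\tau-\tfrac\alpha2)|^2\,d\tau,
\end{align}
and the same holds for $H_0$ with $\kappa=0$.

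With $a_j=n-\frac\alpha2+2j$, the product formula for $\Gamma$ gives
$$
\Psi_n(\zeta)=\Psi_n(0)\prod_{j\geq0}\frac{1-\zeta^2/a_j^2}{1-\zeta^2/(a_j+\alpha)^2} .
$$
The intervals $[a_j^2,(a_j+\alpha)^2]$ are disjoint. If $\zeta^2\notin\R$, the argument of the product is, up to sign, the total angle under which they are seen from $\zeta^2$. This angle lies in $(0,\pi)$, so $\Psi_n(\zeta)\notin\R$. For real $\zeta^2<a_0^2$, the function $\Psi_n$ is positive and has negative derivative with respect to $\zeta^2$.

Let $\zeta_*=\frac{d-\alpha}2-\delta_+$. Then $\Psi_{d/2}(\zeta_*)=\Phi(\delta_+)=\kappa_+$. Also, $\Psi_n(\zeta_*)$ increases strictly with $n$, because $\Gamma(x+\frac\alpha2)/\Gamma(x)$ increases for $x\geq0$. Consequently, the principal logarithm
$$
g_n(\zeta):=\log\big(1-\kappa/\Psi_n(\zeta)\big)
$$
is even and holomorphic for $|\re\zeta|<\zeta_*$, and real on $i\R$.

If $\kappa=\kappa_{\rm c}$, then $\zeta_*=0$. For $\ell\geq1$, the function $1-\kappa/\Psi_n$ is still positive on $i\R$ and tends to $1$, so $g_n$ is holomorphic in a thin strip. In the \emph{critical channel} $\kappa=\kappa_{\rm c}$, $\ell=0$, it has a double zero at $0$. There we instead define
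$$
g_n(\zeta):=\log\big[(1-\kappa/\Psi_n(\zeta))(1-\alpha^2/\zeta^2)\big],
$$
which is again even, holomorphic in a thin strip, and real on $i\R$.

By Stirling's formula,
\begin{align}\label{eq:stirling}
\Psi_n(\zeta)=\mathfrak g(n+\zeta)\,\mathfrak g(n-\zeta),\qquad
\mathfrak g(u)=2^{\alpha/2}\frac{\Gamma(\frac u2+\frac\alpha4)}{\Gamma(\frac u2-\frac\alpha4)}=u^{\alpha/2}\big(1+O(|u|^{-1})\big)
\end{align}
for large $|u|$ with $|\arg u|\leq3\pi/4$. Cauchy's estimates then give
\begin{align}\label{eq:symbol}
|\partial_\zeta^j\partial_n^kg_n(\zeta)|\lesssim(n+|\zeta|)^{-\alpha-j-k}
\end{align}
for large real $n$ and bounded $\re\zeta$. For each fixed $n$, the same holds with $k=0$ on closed substrips.

\subsection{The intertwining operator}
Define
$$
h_n(z):=\frac\pi{2\alpha^2}\int_\R\frac{g_n(c+i\tau)}{\cos^2(\pi(z-c-i\tau)/\alpha)}\,d\tau,\qquad|\re z-c|<\frac\alpha2,
$$
where $c+i\R$ lies in the strip of $g_n$. The integral does not depend on $c$. Thus $h_n$ is even, real on $i\R$, and holomorphic in an open strip containing both $\{|\re z|<\frac d2-\delta_+\}$ and $\{|\re z|\leq\frac\alpha2\}$. Since the kernel decays exponentially, $h_n$ also satisfies \eqref{eq:symbol}.

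The residue theorem gives $h_n(\zeta+\frac\alpha2)-h_n(\zeta-\frac\alpha2)=g_n'(\zeta)$. Therefore $\int_{\zeta-\alpha/2}^{\zeta+\alpha/2}h_n=g_n(\zeta)$, because both sides vanish at $i\infty$. Set
$$
w_n(z):=\exp\int_0^zh_n,
$$
multiplied by $(\alpha-2z)/(\alpha+2z)$ in the critical channel. In all cases,
$$
w_n(-z)=\frac1{w_n(z)},\qquad w_n(\bar z)=\overline{w_n(z)},\qquad\frac{w_n(\zeta+\frac\alpha2)}{w_n(\zeta-\frac\alpha2)}=1-\frac\kappa{\Psi_n(\zeta)} .
$$
It follows that
\begin{align}\label{eq:modulus}
|w_n(i\tau)|=1,\qquad|w_n(i\tau-\tfrac\alpha2)|^{-2}=1-\kappa/\Psi_n(i\tau).
\end{align}
Since $h_n$ is real on $i\R$ and bounded on closed substrips, the exponential factor and its inverse are bounded there. Let $W$ be the unitary operator that multiplies $\tilde f(i\tau)$ by $w_n(i\tau)$.

\begin{proposition}\label{prop:W}
We have $H=WH_0W^*$.
\end{proposition}

\begin{proof}
Let $\ce$ be the span of all $f\otimes Y_\ell$ such that $\tilde f$ is holomorphic and rapidly decreasing in a strip $-\frac\alpha2-\eta<\re z<\eta$, for some $\eta>0$. Such $f$ satisfy
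$$
|(r\partial_r)^kf(r)|\lesssim r^{-d/2}\min\{r^{(\alpha+\eta)/2},r^{-\eta/2}\},
$$
so their dyadic decompositions converge in $H^{\alpha/2}$. Hence $\ce$ is a form core for $H$ and for $H_0$, and \eqref{eq:form} holds on $\ce$.

We have $W^*\ce\subset\ce$. By \eqref{eq:form} and \eqref{eq:modulus}, $\|H_0^{1/2}W^*f\|=\|H^{1/2}f\|$ for $f\in\ce$. It remains to check that $W^*\ce$ is a form core for $H_0$. Outside the critical channel, $W^*$ maps $\ce$ onto itself. In the critical channel, $W^*\ce$ contains every $f\in\ce$ with $\tilde f(-\frac\alpha2)=0$. These functions are dense in $\ce$ for the $H^{\alpha/2}$-norm. To see this, multiply $\tilde f$ by $(z+\frac\alpha2)/(z+\frac\alpha2+\eta)$, let $\eta\downarrow0$, and use dominated convergence in \eqref{eq:form}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:similar}}\label{ss:Lp}
Since $d>\alpha\geq1$, we have $d\geq2$. Let $c=d/p-d/2$. Admissibility means $|c|<\frac d2-\delta_+$. The map $f\mapsto\me{dt/p}f(\me ty)$ is an isometry from $L^p(\R^d)$ onto $L^p(\R\times\Sph)$. After a contour shift, it turns $W^{\pm1}$ into the joint multiplier $w_n(c+i\tau)^{\pm1}$, where $\tau$ is dual to $t$.

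Each single channel is handled by Mikhlin's theorem on $\R$. For large $n$, \eqref{eq:symbol} and $\alpha\geq1$ give
$$
|\partial_\tau^j\partial_n^k\log w_n(c+i\tau)|\lesssim
\begin{cases}(n+|\tau|)^{1-\alpha-j-k}\leq|\tau|^{-j}n^{-k},&j\geq1,\\[2pt]
\int_\R(n+|\tau'|)^{-\alpha-k}\,d\tau'\lesssim n^{-k},&j=0,\ k\geq1.\end{cases}
$$
Hence $|\tau|^jn^k|\partial_\tau^j\partial_n^kw_n(c+i\tau)^{\pm1}|\lesssim1$ for all $j,k\geq0$. By the Marcinkiewicz theorem for the product $\R\times\Sph$, such a symbol defines a bounded operator on $L^p$ for $1<p<\infty$; see \cite{Wrobel} and \cite[Section~3]{XYZ}. (That theorem follows from the Mikhlin theorems on the two factors, by Fourier expansion on dyadic rectangles and Khintchine's inequality.)\qed

\section{Lower bounds}\label{s:lower}

By duality, we assume $p>2$.

\subsection{The Euclidean obstructions}
Let $H^y$ be $H$ with the singularity moved to $y$. As $|y|\to\infty$, we have $H^yf\to H_0f$ for all $f$ in the core $C_c^\infty(\R^d)$ of $H_0$. So $H^y\to H_0$ in the strong resolvent sense. By Fatou's lemma,
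\begin{align}\label{eq:transplant}
\|F(H_0)\|_{p\to p}\leq\|F(H)\|_{p\to p}
\end{align}
for bounded continuous $F$.

For $F(\lambda)=\psi(\lambda)\lambda^{iR}$ we have $\mathfrak N_s(F)+\mathfrak M_s(F)\lesssim R^s$. By stationary phase, the kernel of $F(H_0)$ has size $R^{-d/2}$ on a set of measure $\sim R^d$. Thus $\|F(H_0)\|_{p\to p}\gtrsim R^{d\mu}$, and $s\geq d\mu$ is necessary in both parts of Theorem~\ref{thm:main}.

Next, let $s<1/2$ and $F(\lambda)=\zeta(R(\lambda-1))$ with $\zeta\in C_c^\infty(\R)$. As $R\to\infty$, we have $\mathfrak N_s(F)\to\|\zeta\|_\infty$ and $F(|e_1+\xi/R|^\alpha)\to\zeta(\alpha\xi_1)$. If $s_H(p)<1/2$, the multiplier norm of every such $\zeta$ on $L^p(\R)$ would be $\lesssim\|\zeta\|_\infty$. This is false for $p\neq2$, so $s_H(p)\geq1/2$.

\subsection{The long-range obstruction}
The next proposition completes the proof of Theorem~\ref{thm:main}, because its multipliers satisfy $\mathfrak N_s(F_R)\lesssim1+R^{s-1/2}$.

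\begin{proposition}\label{prop:lens}
Let $d\geq2$ and $\alpha<1$. There is $\zeta\in C_c^\infty(\R)$ such that $F_R(\lambda)=\zeta(-\frac R\alpha\log\lambda)$ satisfies $\|F_R(H)\|_{p\to p}\gtrsim R^{\gamma\mu/2}$ for all large $R$.
\end{proposition}

\begin{proof}
We identify a radial profile $f$ with $\me{dt/2}f(\me t)\in L^2(\R)$. By \eqref{eq:G} and Proposition~\ref{prop:W}, $F_R(H)$ acts in the channel $\ell$ as $\Omega_n\,\zeta(Rt)\,\Omega_n^*$. Here $\Omega_n$ multiplies $\tilde f(i\tau)$ by $\me{i\Theta(\tau,n)}$, with
$$
\Theta(\tau,n)=\tau\log2+2\im\log\Gamma\Big(\frac{n+i\tau}2\Big)+\int_0^\tau h_n(i\tau')\,d\tau' .
$$
Let $b=cR^{1/2}$ with a small constant $c$, and let $b\leq n\leq2b$.

\medskip\noindent
{\bf Step 1: The scattering phase.}
Define $\varphi$ by $\varphi(b)=0$ and
$$
\varphi'(n)=\int_\R\partial_nh_n(i\tau)\,d\tau=\frac1\alpha\int_\R\partial_ng_n(i\tau)\,d\tau .
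$$
By \eqref{eq:stirling}, $g_n(i\tau)+\kappa(n^2+\tau^2)^{-\alpha/2}$ is a symbol of order $-2\alpha$ in $(n,\tau)$. So $\varphi'(n)$ equals $\kappa n^{-\alpha}\int_\R\langle\tau\rangle^{-2-\alpha}d\tau$ plus a symbol of order $-2\alpha$. Since $\kappa\neq0$,
\begin{align}\label{eq:phase}
|\varphi'|\sim b^{-\alpha},\qquad|\varphi''|\sim b^{-1-\alpha},\qquad|\varphi^{(k)}|\lesssim b^{1-\alpha-k}.
\end{align}
Formula \eqref{eq:stirling} also gives
$$
\partial_n\log\Psi_n(i\tau)=\frac{\alpha n+O(1)}{n^2+\tau^2}.
$$
Hence $|\partial_nh_n(i\tau)|\lesssim n/(n^2+\tau^2)$. Together with Stirling's formula, this shows for $R\leq\pm\tau\leq2R$ that
\begin{gather}
\partial_\tau\Theta=\log R+O(1),\qquad|\partial_\tau^2\Theta|\sim R^{-1},\label{eq:Theta1}\\
\partial_n\Theta=\pm\tfrac12(\pi+\varphi'(n))+O(b/R).\notag
\end{gather}
With $\Sigma(n)=\pi(n-b)+\varphi(n)$, we conclude that
\begin{align}\label{eq:Theta2}
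\Theta(\tau,n)=\Theta(\tau,b)\pm\tfrac12\Sigma(n)+O(c^2),\qquad R\leq\pm\tau\leq2R .
\end{align}

\medskip\noindent
{\bf Step 2: Incoming and outgoing profiles.}
Fix a real $0\neq\eta\in C_c^\infty((1,2))$, and define $u_\pm$ by $\tilde u_\pm(i\tau)=R^{-1/2}\eta(\pm\tau/R)$. Then $u_\pm(t)=R^{1/2}u(\pm Rt)$ for a fixed entire function $u\neq0$. So we can fix $\zeta$, independent of $R$, with $\langle u_+,\zeta(Rt)u_-\rangle=1$.

By \eqref{eq:Theta1}, van der Corput's lemma gives $\|\Omega_bu_\pm\|_\infty\lesssim1$, and Plancherel's theorem gives $\|(t-\log R)\Omega_bu_\pm\|_2\lesssim1$. Let $f_\pm=\one_{|t-\log R|\leq C_1}\Omega_bu_\pm$. By \eqref{eq:Theta2},
$$
\|\Omega_n^*f_\pm-\me{\mp i\Sigma(n)/2}u_\pm\|_2\lesssim c^2+C_1^{-1}.
$$
We fix $c$ small and $C_1$ large, so that
\begin{align}\label{eq:cn}
c_n:=\langle f_+,\Omega_n\zeta(Rt)\Omega_n^*f_-\rangle\quad\text{satisfies}\quad|c_n-\me{i\Sigma(n)}|\leq\tfrac12,\qquad b\leq n\leq2b .
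\end{align}
As radial functions on $\R^d$, the $f_\pm$ are $O(R^{-d/2})$ and supported in $|x|\sim R$. Hence $\|f_+\|_{p'}\|f_-\|_p\lesssim1$.

\medskip\noindent
{\bf Step 3: Dispersion on the sphere.}
Fix $e\in\Sph$ and put
$$
Z(y)=\sum_\ell\eta(n/b)Z_\ell(e\cdot y),\qquad Y(y)=\sum_\ell\eta(n/b)\me{-i\Sigma(n)}Z_\ell(e\cdot y).
$$
Then $\|Y\|_2^2=\|Z\|_2^2\sim b^{d-1}$, and $\|Z\|_{p'}\lesssim b^{(d-1)/p}$ by \eqref{eq:zonal}. We claim that
\begin{align}\label{eq:disp}
\|Y\|_\infty\lesssim b^{(d-1)(1+\alpha)/2}.
\end{align}
Recall that $Z_\ell(-x)=(-1)^\ell Z_\ell(x)$. For $0\leq\vartheta\leq\pi/2$, the Dirichlet--Mehler formula gives the standard representation
$$
Z_\ell(\cos\vartheta)=\sum_\pm\me{\pm in\vartheta}a_\pm(n,\vartheta),\qquad|\partial_n^ka_\pm|\lesssim n^{d-2-k}(1+n\vartheta)^{-\frac{d-2}2}.
$$
So $Y(y)$ consists of sums over $n$ with amplitude $\eta(n/b)a_\pm$ and phase $\pm n\vartheta+j\pi n-\varphi(n)$, where $j\in\{0,1\}$.

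If $\vartheta\ll b^{-\alpha}$, the derivative of the phase stays at distance $\gtrsim b^{-\alpha}$ from $2\pi\Z$. After Poisson summation, each integration by parts gains $b^{\alpha-1}$ by \eqref{eq:phase}, and the sum is $O(b^{-N})$.

If $\vartheta\gtrsim b^{-\alpha}$, the amplitude has size and total variation $\lesssim b^{(d-2)(1+\alpha)/2}$. Van der Corput's second derivative test bounds the partial exponential sums by $b\cdot b^{-(1+\alpha)/2}+b^{(1+\alpha)/2}\lesssim b^{(1+\alpha)/2}$. This proves \eqref{eq:disp}.

By H\"older's inequality, $\|Y\|_p\lesssim b^{(d-1)(1/2+\alpha\mu)}$.

\medskip\noindent
{\bf Step 4: Conclusion.}
By \eqref{eq:cn}, $\re\langle f_+\otimes Z,F_R(H)(f_-\otimes Y)\rangle\geq\frac12\|Z\|_2^2$. Therefore
$$
\|F_R(H)\|_{p\to p}\gtrsim\frac{\|Z\|_2^2}{\|Z\|_{p'}\|Y\|_p}\gtrsim b^{(d-1)(1-\alpha)\mu}\sim R^{\gamma\mu/2},
$$
as claimed.
\end{proof}

\begin{remark}\label{rem:BR}
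Whenever $S(\gamma,\mu)=S(\gamma^*,\mu)$, the critical order for $L^p$-boundedness of the Bochner--Riesz means $(1-H)_+^r$ is $S(\gamma,\mu)-\frac12$. Boundedness above this order follows from Theorem~\ref{thm:main}. Conversely, suppose that $(1-H)_+^r$ is $L^p$-bounded for some $r>0$. Then \eqref{eq:transplant} and the Euclidean necessary condition give $r\geq d\mu-\frac12$. Moreover, with the Weyl derivative $F_R^{(r+1)}$,
$$
F_R(H)=c_r\int_0^\infty F_R^{(r+1)}(u)\,u^r(1-H/u)_+^r\,du .
$$
By scaling, $\|F_R(H)\|_{p\to p}\lesssim R^r$. Proposition~\ref{prop:lens} then gives $r\geq\gamma\mu/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} M.~D. Blair and C.~D. Sogge, \emph{On Kakeya--Nikodym averages, $L^p$-norms and lower bounds for nodal sets of eigenfunctions in higher dimensions}, arXiv:1301.7468.

\bibitem{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011).

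\bibitem{CGT} A.~Carbery, G.~Gasper, and W.~Trebels, \emph{Radial Fourier multipliers of $L^p(\R^2)$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984).

\bibitem{COSY2016} P.~Chen, E.~M. Ouhabaz, A.~Sikora, and L.~Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J. Anal. Math. \textbf{129} (2016).

\bibitem{COSY2020} P.~Chen, E.~M. Ouhabaz, A.~Sikora, and L.~Yan, \emph{Sharp spectral multipliers without semigroup framework and application to random walks}, arXiv:1902.11002.

\bibitem{DaiXu} F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{FMS} R.~L. Frank, K.~Merz, and H.~Siedentop, \emph{Equivalence of Sobolev norms involving generalized Hardy operators}, Int. Math. Res. Not. IMRN (2021).

\bibitem{HT} A.~Hoshiya and K.~Taira, \emph{Modified wave operators are unbounded on $L^p$ for $p\neq2$}, arXiv:2609.29729.

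\bibitem{IshidaMerz} A.~Ishida and K.~Merz, \emph{On wave operators for Hardy operators with and without perturbations}, arXiv:2610.08594.

\bibitem{KTZ} H.~Koch, D.~Tataru, and M.~Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e \textbf{8} (2007).

\bibitem{Lee} S.~Lee, \emph{Linear and bilinear estimates for oscillatory integral operators related to restriction to hypersurfaces}, J. Funct. Anal. \textbf{241} (2006).

\bibitem{LRS} S.~Lee, K.~M. Rogers, and A.~Seeger, \emph{Improved bounds for Stein's square functions}, Proc. Lond. Math. Soc. \textbf{104} (2012).

\bibitem{Merz2021} K.~Merz, \emph{On scales of Sobolev spaces associated to generalized Hardy operators}, Math. Z. \textbf{299} (2021).

\bibitem{Merz2026} K.~Merz, \emph{A H\"ormander spectral multiplier theorem for fractional Hardy operators}, arXiv:2610.31532.

\bibitem{MSZ} C.~Miao, X.~Su, and J.~Zheng, \emph{The $W^{s,p}$-boundedness of stationary wave operators for the Schr\"odinger operator with inverse-square potential}, arXiv:2110.01969.

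\bibitem{OpenAI} OpenAI, \emph{Critical local smoothing for the three-dimensional wave equation}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Seeger} A.~Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{308} (1988).

\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Wrobel} B.~Wr\'obel, \emph{Joint spectral multipliers for mixed systems of operators}, J. Fourier Anal. Appl. \textbf{23} (2017).

\bibitem{XYZ} Y.~Xiong, X.~Yao, and J.~Zhang, \emph{Intertwining operators for relativistic Hardy operators and applications}, arXiv:2611.37070.

\bibitem{Zworski} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

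\end{thebibliography}

\end{document}
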